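\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\def\SL{\mathrm{SL}_2(\BR)}
\def\uSL{\widetilde{\mathrm{SL}_2(\BR)}}
\def\LO{\mathrm{LO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trans}{trans}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\baselineskip16pt
\title[Left orderable surgeries via a winding number]{Left orderable surgeries of double twist knots via a winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran found explicit unbounded intervals of slopes for which surgery along the double twist knots $C(2m,-2n)$ and $C(2m+1,\pm 2n)$ gives a 3-manifold with left orderable fundamental group. We give a short proof of his theorem. One winding number argument on a triangle of real matrices handles all three families, and no formula for the Riley polynomial or for the eigenvalue of the longitude is needed. After one lemma is generalized, the argument applies to every two-bridge knot with non-zero signature.
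\end{abstract}

\maketitle

\section{Introduction}

According to the L-space conjecture of Boyer, Gordon and Watson \cite{BGW}, the irreducible rational homology 3-spheres with left orderable fundamental group are exactly those that are not Heegaard Floer L-spaces. Recall that a non-trivial group is left orderable when it has a total order invariant under left multiplication. An alternating knot that is not a torus knot has no non-trivial L-space surgery \cite{OS}, so all of its non-trivial surgeries should have left orderable groups.

Write $X_r$ for the result of $r$-surgery along a knot $K \subset S^3$, and call $r \in \mathbb Q$ a left orderable slope of $K$ when $\pi_1(X_r)$ is left orderable. The double twist knot $C(k,l)$ is the two-bridge knot with continued fraction $k+1/l$; our sign conventions are those of \cite{Tr}. Bounded intervals of left orderable slopes of these knots were obtained from hyperbolic $\SL$-representations in \cite{BGW, HT, Tr15, KTT}. With elliptic representations, Tran obtained unbounded intervals.

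\begin{thm}[Tran \cite{Tr}] \label{main}
Let $m,n$ be positive integers, and let the knot $K$ and the interval $\LO_K$ be given by one of the lines
$$
\LO_K = \begin{cases} (-\infty,1), & K = C(2m,-2n), \\
(-\infty, 2n-1), & K = C(2m+1,2n), \\
(3-2n, \infty), & K = C(2m+1,-2n) \text{ with } n \ge 2. \end{cases}
$$
Then $\pi_1(X_r)$ is left orderable for every rational $r \in \LO_K$.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The proof in \cite{Tr} writes the Riley polynomial in terms of Chebyshev polynomials and constructs a continuous branch of its real roots, separately for each family. It then follows the argument of the longitude eigenvalue along six arcs, conjugates the resulting complex representations to real ones, and lifts them to the universal cover $\uSL$. Gao \cite{Ga} independently used similar calculations to get the intervals $(-\infty,1)$ and $(-1,\infty)$ for the last two families. Dunfield and Rasmussen \cite{DR} later obtained one of these two intervals for every two-bridge knot with non-zero signature, as an application of their $\SL$ Casson--Lin invariant.

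We construct no branch of roots. Instead we take a family of pairs of real matrices, parametrized by a triangle, and lift the whole family to $\uSL$. The knot relation and the surgery relation become two real equations on the triangle. On its three sides the matrices are triangular, equal, and antidiagonal, so a winding number along the boundary can be read off directly. It is non-zero, and this gives a common solution.

The special form of the double twist relator enters only in computing its exponent sum and in Lemma \ref{sign}. Proving that lemma for all two-bridge knots gives the following interval, which was predicted in \cite[Section 1.1]{DR}.

\begin{thm} \label{general}
Let $K$ be a two-bridge knot with signature $\sigma(K) \ne 0$. After $K$ is replaced by its mirror image if necessary, every rational $r < |\sigma(K)|-1$ is a left orderable slope of $K$.
\end{thm}

Several ideas below come from earlier work. The reduction of the knot relation to one polynomial is Riley's \cite{Ri72, Ri84}. Ordering surgeries through $\uSL$ follows \cite{BGW}, and our use of translation numbers and central twists follows Culler and Dunfield \cite{CD}. Lemma \ref{angle} is an angular version of the count of real parabolic representations that Gordon \cite{Go} made with Sturm sequences. Counting these representations with signs, graded by the translation number of the longitude, is an idea of \cite{DR}.

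Section \ref{roots} sets up the triangle and proves three lemmas about the roots of the Riley polynomial in it. Section \ref{proof} completes the proof of Theorem \ref{main}. Section \ref{twobridge}, which is not needed for Theorem \ref{main}, proves Theorem \ref{general}.

\section{Real roots of the Riley polynomial} \label{roots}

Let $K=C(k,-2p)$ be one of the knots in Theorem \ref{main}, so that $p=\pm n$. We use the Hoste--Shanahan presentation \cite{HS} of its group $G(K)$, in the conventions of \cite{Tr}. It has two meridians $a,b$ as generators and the single relation $aw^p=w^pb$, where
$$
w = \begin{cases} (ab^{-1})^m(a^{-1}b)^m, & k=2m, \\
(ab^{-1})^m ab\, (a^{-1}b)^m, & k=2m+1. \end{cases}
$$
The longitude commuting with $\mu=a$ is $\lambda=(w^p(w^p)^*a^{-2\varepsilon})^{-1}$, where $*$ reverses a word and $\varepsilon$ is the exponent sum of $w^p$.

Define a word $v$ by $w^p=avb$ if $p>0$, and by $w^p=v$ if $p<0$. Let $-\sigma$ be its exponent sum. Then, for some odd integer $d \ge 3$,
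\begin{equation} \label{pres}
\begin{gathered}
G(K)=\la a,b \mid av=vb \ra, \qquad \lambda=(vv^*a^{2\sigma})^{-1}, \\
v=b^{e_1}a^{e_2}\cdots b^{e_{d-2}}a^{e_{d-1}}, \qquad e_j=e_{d-j}=\pm1 .
\end{gathered}
\end{equation}
(For $p>0$ the relation gives $\lambda^{-1}=avb^2v^*a^{2\sigma-3}=a^3(vv^*a^{2\sigma})a^{-3}$, and $\lambda$ commutes with $a$.) Note that interchanging $a$ and $b$ turns $v$ into $v^*$. In the three cases of Theorem \ref{main} we have $\sigma=2$, $2n$ and $2-2n$ respectively. Thus $\sigma$ is even and non-zero, and
\begin{equation} \label{interval}
\LO_K=(-\infty,\sigma-1) \ \text{ if } \sigma>0, \qquad \LO_K=(\sigma+1,\infty) \ \text{ if } \sigma<0.
\end{equation}

On the triangle $\Delta=\{(s,t) : 0\le t\le s\le 1\}$ put $x=1-s$ and
$$
A=\begin{bmatrix} x&-s\\ t&x\end{bmatrix}, \quad
B=\begin{bmatrix} x&-t\\ s&x\end{bmatrix}, \quad
D=\begin{bmatrix} 1&0\\ 0&-1\end{bmatrix}, \quad
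Q=\begin{bmatrix} 0&1\\ 1&0\end{bmatrix}.
$$
The \emph{matrix of a word} is obtained by substituting $A,B$ for $a,b$, and the adjugates $\bar A,\bar B$ for $a^{-1},b^{-1}$. Its entries are polynomials in $s$ and $t$. Except at the vertex $(1,0)$ we have $\det A=\det B=x^2+st>0$, so the adjugates are positive multiples of the inverses.

Let $V$ be the matrix of $v$. The map $M\mapsto DM^TD$ reverses products and interchanges $A$ with $B$ and $\bar A$ with $\bar B$. It therefore fixes $V$, and we can write
$$
V=\begin{bmatrix} \alpha&\beta\\ -\beta&\delta\end{bmatrix}, \qquad \text{whence} \qquad VB-AV=(s\delta-t\alpha)\,Q.
$$
When $s=t$ the matrix $A=B$ commutes with $V$. Hence
$$
R=\frac{s\delta-t\alpha}{s-t}
$$
is a polynomial, our version of the Riley polynomial. Let $Z$ be its zero set in $\Delta$. We have $AV=VB$ on $Z$. On the side $t=0$ we have $R=\delta$, and in particular $R(0,0)=1$. So $Z$ misses the origin and has only finitely many points on this side.

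\begin{lemma} \label{angle}
The set $Z$ misses the side $s=1$. The function $\delta+i\beta$ has no zero in $\Delta$, and its continuous argument $\omega:\Delta\to\BR$ with $\omega(0,0)=0$ satisfies $\omega(1,0)=\sigma\pi/2$.
\end{lemma}

\begin{proof}
On the side $s=1$ we have $\bar A=-A$, $\bar B=-B$ and $BA=-\diag(t^2,1)$. So on this side $V=\pm\diag(t^{d-1},1)$, which gives $R=\pm(1+t+\dots+t^{d-1})\ne0$ and $\delta+i\beta=\pm1$. Elsewhere $V$ is invertible, so its second column is non-zero.

On the side $s=t$ the matrix $A=B$ is a positive multiple of a rotation, whose angle runs from $0$ to $\pi/2$. Hence $V$ is a positive multiple of a rotation whose angle runs from $0$ to $-\sigma\pi/2$, and $\omega(1,1)=\sigma\pi/2$. Finally, $\omega$ is constant on the side $s=1$.
\end{proof}

Matrices of positive determinant act on the circle $\BR/2\pi\BZ$ of rays in $\BR^2$, and $\uSL$ is the group of all lifts of these maps to $\BR$. The lifts of rotations are the translations $T_c(y)=y+c$, and $T_\pi$ is central. The translation number $\trans f=\lim_{j\to\infty} f^j(0)/j$ is continuous in $f$ and invariant under conjugation (see \cite[Section 5]{Gh}). It equals $f(0)$ whenever $f(0)\in\pi\BZ$.

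Over the convex set $\Delta\cap\{s<1\}$, which contains $Z$, let $\tilde a,\tilde b\in\uSL$ be the continuous lifts of $A,B$ that equal the identity at the origin. For a word $u$, let $\tilde u$ be the same word in $\tilde a,\tilde b$. Define two continuous functions by
$$
\theta=\trans\tilde a, \qquad \varphi=\trans\tilde\lambda.
$$

\begin{lemma} \label{lift}
At each point of $Z$, the assignment $a\mapsto\tilde a$, $b\mapsto\tilde b$ is a representation of $G(K)$, and the following hold.
\begin{enumerate}
\item If $t>0$, then $0<\theta<\pi/2$ and the pair $(\tilde a,\tilde\lambda)$ is conjugate to $(T_\theta,T_\varphi)$.
\item If $s=t$, then $\varphi=0$.
\item If $t=0$, then $\omega$ is an odd multiple of $\pi/2$, $\theta=0$ and $\varphi=2\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by the rotation through $\pi/2$ interchanges $A$ and $B$. By uniqueness of lifts, conjugation by $T_{\pi/2}$ interchanges $\tilde a$ and $\tilde b$. At a point of $Z$, the elements $\tilde v^{-1}\tilde a\tilde v$ and $\tilde b$ differ by a power of $T_{2\pi}$. Both are conjugate to $\tilde a$, so they have the same translation number and must be equal. This proves the first assertion.

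(1) If $t=0$, then $A$ fixes the ray of angle $0$, so $\tilde a(0)=0$ by continuity. If $t>0$, conjugation by $\diag(\sqrt t,\sqrt s)$ turns $A$ into a positive multiple of the rotation through $\arctan(\sqrt{st}/x)$. Thus $\theta=\arctan(\sqrt{st}/x)$ modulo $2\pi$ for all $s<1$, and by continuity equality holds. On $Z$ the matrix of $\lambda$ commutes with $A$, so for $t>0$ the same conjugation turns it into a positive multiple of a rotation as well.

(2) Here $\tilde a=\tilde b$, and $\lambda$ has exponent sum zero.

(3) The second column of $V$ has angle $\pi/2-\omega$. By continuity $\tilde v(\pi/2)=\pi/2-\omega$, so $\tilde v$ moves every point of $\pi/2+\pi\BZ$ by $-\omega$. Consequently $\widetilde{v^*}=T_{-\pi/2}\,\tilde v\,T_{\pi/2}$ sends $0$ to $-\omega$. This point lies in $\pi/2+\pi\BZ$, because $\delta=R=0$. Since $\tilde a(0)=0$, we get $\theta=0$ and $\tilde\lambda^{-1}(0)=\tilde v(-\omega)=-2\omega\in\pi\BZ$. Hence $\varphi=2\omega$.
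\end{proof}

\begin{lemma} \label{sign}
There is a continuous function $\Psi:Z\to\BR$ that is non-zero in the interior of $\Delta$ and has the same sign as $\sin\omega$ where $t=0$.
\end{lemma}

\begin{proof}
Let $P$ be the matrix of $w^p$, which is $V$ or $AVB$, and let $\Psi=P_{12}$. At a point of $Z$ with $t=0$ we have $\delta=0$, so $\Psi$ is $\beta$ or $x^2\beta$. Both have the sign of $\sin\omega$.

Now take a point of $Z$ with $0<t<s<1$. We first check that the matrix $W$ of $w$ is not diagonal. Put $H=AQ=\left[\begin{smallmatrix} -s&x\\ x&t\end{smallmatrix}\right]$. Then $H^2=A\bar B$, $(QB)^2=\bar AB$ and $QB=-DHD$, so for either parity of $k$,
$$
W=H^k(QB)^k=\pm(H^kD)^2 .
$$
By the Cayley--Hamilton theorem, $H^k=cH+c'I$ for some $c,c'\in\BR$. Since $H$ has negative determinant and non-zero trace, its eigenvalues have different absolute values, and so $c\ne0$. Therefore $W_{12}=\pm c^2x(s+t)\ne0$.

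Suppose that $\Psi=0$. Then $P$ is diagonal, because $DP^TD=P$. As $P$ commutes with $W$, it is a non-zero scalar matrix. The relation $AP=PB$ now gives $A=B$, contrary to $t<s$.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{proof}

\begin{proposition} \label{prop}
If $r\in\LO_K$ is rational and non-zero, then there is a non-trivial homomorphism $\pi_1(X_r)\to\uSL$.
\end{proposition}

\begin{proof}
Let $\kappa=\pi$ if $r\sigma>0$, and $\kappa=0$ otherwise. We claim that
$$
E=\varphi+r(\theta-\kappa)
$$
vanishes at a point of $Z$ in the interior of $\Delta$. We prove this for $\sigma>0$. For $\sigma<0$, apply the same argument to the negatives of $\sigma$, $r$, $\omega$, $\varphi$, $\Psi$ and $E$.

Let $r_+=\max\{r,0\}$, and let $h$ be the least odd integer greater than $r_+$. By \eqref{interval} we have $0<h<\sigma$. On the closed set $Z$ define
$$
F=\min\{E,\ \sin(h\pi/2)\,\Psi\},
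$$
and extend $F$ continuously to $\Delta$ by Tietze's theorem. By Lemma \ref{angle}, the points of $Z\cap\partial\Delta$ are of two kinds, and Lemmas \ref{lift} and \ref{sign} give the sign of $F$ at each.
\begin{itemize}
\item If $s=t>0$, then $F\le E=r(\theta-\kappa)<0$.
\item If $t=0$, then $\omega=j\pi/2$ with $j$ odd, and $E=(j-r_+)\pi$. The number $\sin(h\pi/2)\,\Psi$ is positive if $j\equiv h \pmod 4$ and negative otherwise. So $F>0$ if $j\in\{h,h+4,h+8,\dots\}$, and $F<0$ for all other $j$.
\end{itemize}

Thus the restriction of $R+iF$ to $\partial\Delta$ is a loop avoiding $0$. It meets the positive imaginary axis exactly at the finitely many points of the side $t=0$ where $\omega$ takes a value in
$$
\Omega=\{h\pi/2,\ h\pi/2+2\pi,\ h\pi/2+4\pi,\ \dots\}.
$$
On this side $R=\delta$ has the sign of $\cos\omega$, and the elements of $\Omega$ are congruent modulo $2\pi$. So the loop crosses the positive imaginary axis in one fixed direction whenever $\omega$ increases through an element of $\Omega$, and in the opposite direction whenever $\omega$ decreases through one. Along the side, $\omega$ goes from $0$ to $\sigma\pi/2$. Up to sign, the winding number of the loop about $0$ is therefore the number of elements of $\Omega$ in $(0,\sigma\pi/2)$. This is non-zero, since $0<h<\sigma$.

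It follows that $R+iF$ has a zero in the interior of $\Delta$. This is a point of $Z$ with $F=0$. By Lemma \ref{sign} we have $\Psi\ne0$ there, so $E=0$, as claimed.

At this point consider the assignment $a\mapsto T_{-\kappa}\tilde a$, $b\mapsto T_{-\kappa}\tilde b$. Since $T_\kappa$ is central, it is again a representation of $G(K)$, and it still sends $\lambda$ to $\tilde\lambda$. By Lemma \ref{lift}(1), after a conjugation it sends $\mu$ to $T_{\theta-\kappa}\ne1$ and $\lambda$ to $T_\varphi$. If $r=r_1/r_2$ in lowest terms, then $\mu^{r_1}\lambda^{r_2}$ is sent to $T_{r_2E}=1$. Hence the representation descends to $\pi_1(X_r)$.
\end{proof}

We can now deduce Theorem \ref{main}. The group $\uSL$ is left orderable, being a group of increasing homeomorphisms of $\BR$ (see \cite[Section 6]{Gh}). So for every rational $r\in\LO_K$ the group $\pi_1(X_r)$ has a non-trivial homomorphism to a left orderable group: use Proposition \ref{prop} if $r\ne0$, and the map onto $H_1(X_0)=\BZ$ if $r=0$.

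A surgery along a two-bridge knot is irreducible or, for one slope on each two-bridge torus knot, a connected sum of two lens spaces \cite{HTh, Mo}. In the latter case the fundamental group is generated by torsion elements and has no such homomorphism. Hence $X_r$ is irreducible. By \cite[Theorem 1.1]{BRW}, the fundamental group of a compact, connected, orientable, irreducible 3-manifold is left orderable as soon as it has a non-trivial homomorphism to a left orderable group. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{general}} \label{twobridge}

Let $K$ be the two-bridge knot with Schubert normal form $(d,q)$, where $d \ge 3$ and $q$ are odd and coprime. Put $e_j=(-1)^{\lfloor jq/d\rfloor}$ for all $j\ge0$. Then \eqref{pres} holds for $K$ or its mirror image \cite{Ri72}, with $\sigma=-(e_1+\dots+e_{d-1})$, and $|\sigma|=|\sigma(K)|$ by Shinohara's formula (see \cite[Section 3]{Go}). Define $\LO_K$ by \eqref{interval}. Apart from the proof of Lemma \ref{sign}, Sections \ref{roots} and \ref{proof} use only \eqref{pres} and \eqref{interval}. Since mirroring negates slopes, it suffices to prove that lemma for $K$. The construction is suggested by the classical symmetry between the upper and lower bridges.

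We work on $Z$, and rescale $A$, $B$, $V$ by positive numbers to have determinant one. Let $A_j=A$ for even $j$ and $A_j=B$ for odd $j$, and put
$$
U_j=A_0^{e_0}\cdots A_{j-1}^{e_{j-1}}, \qquad M_j=U_jA_jU_j^{-1}.
$$
Then $U_d=AV$, $M_0=M_d=A$ and $M_1=ABA^{-1}$. Choose $l>0$ with $lq\equiv-1\pmod{2d}$; it is odd and prime to $d$. Let $J$ be the rotation through $\pi/2$, and put $S=U_dQ$ and $Y=U_lJA^{-2}$.

From $e_{j+d}=-e_j$ and $QA_jQ=A_{j+d}^{-1}$ we get $U_{j+d}=SU_jQ$. Likewise $e_l=-1$, $e_{j+l}=e_j$ for $0<j<d$, and $JA_jJ^{-1}=A_{j+l}$, so $U_{j+l}=YU_jJ^{-1}$ for $1\le j\le d$. Together with $M_l=U_lBU_l^{-1}=YAY^{-1}$, this gives
\begin{equation} \label{shift}
M_{j+d}=SM_j^{-1}S^{-1} \quad (j\ge0), \qquad M_{j+l}=YM_jY^{-1} \quad (0\le j\le d).
\end{equation}
In particular $M_{l+d}=M_l$, and conjugation by $S$ inverts both $A$ and $M_l$. Define
$$
N=M_lA-AM_l, \qquad \Psi=\tfrac12\tr(NS^{-1}).
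$$

Assume $s\ne t$, so that $AB\ne BA$. We claim that $N\ne0$. Otherwise $M_l$ lies in the centralizer $\mathcal A=\BR I+\BR A$ of $A$, so $S$ and $Y$ both normalize $\mathcal A$. By \eqref{shift}, the condition $M_j\in\mathcal A$ then depends only on $j$ modulo $d$ and is preserved by $j\mapsto j+l$. It holds for $j=0$, hence for $j=1$. This gives $B\in\mathcal A$, a contradiction.

Both $S$ and $N$ anticommute with the traceless parts of $A$ and $M_l$. For $N$ this holds because a traceless $2\times2$ matrix has scalar square. So $NS^{-1}$ commutes with two non-commuting matrices and is scalar. Thus $N=\Psi S$, and $\Psi\ne0$ whenever $s\ne t$.

Finally let $t=0$. Then $\delta=0$, so $S_{11}=(AV)_{12}$ is a positive multiple of $\sin\omega$. From $A=\left[\begin{smallmatrix} 1&-s/x\\ 0&1\end{smallmatrix}\right]$ and $M_l=YAY^{-1}$ we find
$$
\Psi S_{11}=N_{11}=(s/x)(M_l)_{21}=(s/x)^2\,Y_{21}^2\ge0 .
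$$
Hence $\Psi$ has the sign of $\sin\omega$. This proves Lemma \ref{sign} for $K$, and with it Theorem \ref{general}. \qed

\begin{thebibliography}{BGW}

\bibitem[BGW]{BGW} S. Boyer, C. McA. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

\bibitem[BRW]{BRW} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 243--288.

\bibitem[CD]{CD} M. Culler and N. M. Dunfield, \emph{Orderability and Dehn filling}, Geom. Topol. \textbf{22} (2018), 1405--1457.

\bibitem[DR]{DR} N. M. Dunfield and J. Rasmussen, \emph{A unified Casson--Lin invariant for the real forms of $\mathrm{SL}(2)$}, arXiv:2209.03382.

\bibitem[Ga]{Ga} X. Gao, \emph{Slope of orderable Dehn filling of two-bridge knots}, J. Knot Theory Ramifications \textbf{31} (2022); arXiv:1912.07468.

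\bibitem[Gh]{Gh} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem[Go]{Go} C. McA. Gordon, \emph{Riley's conjecture on $\mathrm{SL}(2,\BR)$ representations of 2-bridge knots}, J. Knot Theory Ramifications \textbf{26} (2017); arXiv:1602.02787.

\bibitem[HT]{HT} R. Hakamata and M. Teragaito, \emph{Left-orderable fundamental groups and Dehn surgery on genus one 2-bridge knots}, Algebr. Geom. Topol. \textbf{14} (2014), 2125--2148.

\bibitem[HTh]{HTh} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in 2-bridge knot complements}, Invent. Math. \textbf{79} (1985), 225--246.

\bibitem[HS]{HS} J. Hoste and P. D. Shanahan, \emph{A formula for the A-polynomial of twist knots}, J. Knot Theory Ramifications \textbf{13} (2004), 193--209.

\bibitem[KTT]{KTT} V. T. Khoi, M. Teragaito and A. T. Tran, \emph{Left orderable surgeries of double twist knots II}, Canad. Math. Bull. \textbf{64} (2021); arXiv:2003.00623.

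\bibitem[Mo]{Mo} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971), 737--745.

\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem[Ri1]{Ri72} R. Riley, \emph{Parabolic representations of knot groups, I}, Proc. London Math. Soc. (3) \textbf{24} (1972), 217--242.

\bibitem[Ri2]{Ri84} R. Riley, \emph{Nonabelian representations of 2-bridge knot groups}, Quart. J. Math. Oxford Ser. (2) \textbf{35} (1984), 191--208.

\bibitem[Tr1]{Tr15} A. T. Tran, \emph{On left-orderable fundamental groups and Dehn surgeries on knots}, J. Math. Soc. Japan \textbf{67} (2015), 319--338.

\bibitem[Tr2]{Tr} A. T. Tran, \emph{Left orderable surgeries of double twist knots}, J. Math. Soc. Japan \textbf{73} (2021); arXiv:1911.03798.

\end{thebibliography}

\end{document}
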